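\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, natbib}

\title{A Short Proof of Categoricity in\\ Quasiminimal Pregeometry Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\cl}{cl}
\newcommand{\parto}{\rightharpoonup}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
In a quasiminimal pregeometry class, every bijection between bases of two
structures extends to an isomorphism. This follows from \cite{zilber} and
\cite{bhhkk} by way of excellence, and \cite{haykazyan} reproved it using
infinitary logic. We give a short proof from the axioms that uses neither. It is
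an induction on cardinality in which only two isomorphisms are amalgamated at a
time.
\end{abstract}

\section{Introduction}

The categoricity theorem of \cite{zilber} says that certain structures with a
pregeometry are determined by their dimension. Its best known application is to
the pseudo-exponential fields of \cite{zilberps}. Up to dimension $\aleph_1$ the
proof is easy: one adds basis elements one at a time, and extends the
isomorphism to each new closure by back-and-forth. In larger dimensions these
closures become uncountable and back-and-forth no longer applies.

The proofs in \cite{baldwin} and \cite{kirby} therefore assemble the isomorphism
from countable pieces indexed by the finite subsets of a basis. For each $n$
they glue maps given on the faces of an $n$-dimensional cube, and extend the
result to the whole cube by Zilber's axiom of excellence. \cite{bhhkk} derived
excellence from the other axioms by studying splitting and isolation of types.
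\cite{haykazyan} kept the cubes, but replaced excellence by a theory of types,
saturation and embeddings for $\mathcal L_{\omega_1,\omega}$.

Here we show that the easy proof can be continued through all cardinals. Consider
the following two properties, which are made precise in
Section~\ref{categoricity}.
\begin{itemize}
\item {\em Extension.} An isomorphism between closed sets extends along further
independent elements.
\item {\em Amalgamation.} If $A \cup \{x,y\}$ is infinite and independent, then
isomorphisms on $\cl(Ax)$ and $\cl(Ay)$ which agree on $\cl(A)$, and which keep
this set independent, have a common extension to $\cl(Axy)$.
\end{itemize}
Amalgamation in dimensions below $\kappa$ gives extension in dimension $\kappa$
by taking the union of a chain. The main point is that extension in dimension
$\kappa$ gives amalgamation {\em in the same dimension}, which closes the
induction. To prove this we extend one of the two maps arbitrarily, and then
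correct the extension $\omega$ times to make it agree with the other. Each
element is affected by only finitely many corrections, so the process converges.

Several ingredients come from earlier work. A single correction is given by the
formula for the map $\tau$ in \citet[proof of Theorem~3.3]{kirby}. There, and in
\cite{haykazyan}, it serves to check that a union of maps preserves formulas. A
commutator of the same shape occurs in \citet[Section~6]{bhhkk}, together with
the device of absorbing one element into an infinite basis and the reduction of
higher amalgamation to a condition over a single model. Correcting a map on one
face after another also recalls Moore's proof that simplicial groups are Kan
complexes. The chain argument is the lowest case of the induction on cardinals
in \cite{shelah}. What appears to be new is the convergent iteration of
Proposition~\ref{amalgamation}. It needs no countability, and this is what makes
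the higher cubes unnecessary.

Section~\ref{background} recalls the axioms, and Section~\ref{properties} records
their standard consequences. The theorem is proved in
Section~\ref{categoricity}, and the last section compares the proof with its
predecessors. We assume only basic facts about pregeometries.

\section{Background}
\label{background}

We work in a finitary language $\mathcal L$ of any cardinality. A {\em partial
embedding} $u : H \parto H'$ between $\mathcal L$-structures is a partial map
such that $\bar a$ and $u(\bar a)$ satisfy the same quantifier-free formulas,
for every finite tuple $\bar a$ from $\dom(u)$. Partial embeddings are closed
under restrictions, inverses, composites and nonempty directed unions. We write
$Ax$ for $A \cup \{x\}$ and $Axy$ for $A \cup \{x,y\}$. Maps are composed from
right to left.

The following axioms are those used by \cite{haykazyan}.

\begin{definition}
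Let $\mathcal C$ be a class of $\mathcal L$-structures $H$, each equipped with an
operator $\cl = \cl_H$ on its subsets, and suppose that $\mathcal C$ is closed
under isomorphic copies. It is a {\em quasiminimal pregeometry class} if the
following hold for all $H, H' \in \mathcal C$.
\begin{itemize}
\item[(Q)] The empty map $H \parto H'$ is a partial embedding.
\item[(P1)] The operator $\cl_H$ is a pregeometry in which finite sets have
countable closure.
\item[(P2)] Each closed subset of $H$, with the induced structure and operator,
belongs to $\mathcal C$.
\item[(P3)] For a partial embedding $u : H \parto H'$ and
$Xa \subseteq \dom(u)$, we have $a \in \cl(X)$ if and only if
$u(a) \in \cl(u(X))$.
\end{itemize}
Further, whenever $f : G \to G'$ is an isomorphism, where $G \subseteq H$ and
$G' \subseteq H'$ are either empty or countable and closed, the following hold.
\begin{itemize}
\item[(H1)] For $x \in H \setminus \cl(G)$ and $x' \in H' \setminus \cl(G')$,
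the map $f \cup \{\langle x, x' \rangle\}$ is a partial embedding.
\item[(H2)] If a partial embedding $u : H \parto H'$ extends $f$ by finitely
many pairs and $a \in \cl(\dom(u))$, then $u \cup \{\langle a, a' \rangle\}$ is
a partial embedding for some $a' \in H'$.
\end{itemize}
\end{definition}

\begin{example}
The algebraically closed fields of a given characteristic, with algebraic
closure, satisfy these axioms. The bases are the transcendence bases, and
Theorem~\ref{main} becomes Steinitz's theorem. The fields of \cite{zilberps}, in
a suitable language, give a non-elementary example.
\end{example}

We will often use the {\em finite character} of a pregeometry: $\cl(A)$ is the
union of the sets $\cl(X)$ with $X \subseteq A$ finite. With (P1) it gives
$|\cl(A)| \le |A| + \aleph_0$.

\section{Properties of Isomorphisms between Closed Sets}
\label{properties}

From now on all structures belong to one quasiminimal pregeometry class
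$\mathcal C$. Closed sets are substructures by (P2). So an isomorphism between
closed sets is just a partial embedding $f$ with closed domain and image. For
such an $f$, axiom (P3) gives
\begin{equation}
\label{closure}
f(\cl(X)) = \cl(f(X)) \quad \text{for all } X \subseteq \dom(f).
\end{equation}

\begin{definition}
A {\em matching} is a bijection $g : B \to B'$ between independent sets
$B \subseteq H$ and $B' \subseteq H'$, where $H, H' \in \mathcal C$ may
coincide. For $A \subseteq B$, a {\em lift of $g$ on $A$} is an isomorphism
$\cl(A) \to \cl(g(A))$ that agrees with $g$ on $A$.
\end{definition}

In the next two propositions $g : B \to B'$ is any matching, and all lifts are
lifts of $g$.

\begin{proposition}
\label{unions}
A lift on $A$ restricts to a lift on each subset of $A$. If lifts $f_i$ on sets
$A_i$ form a nonempty family directed by inclusion, then $\bigcup_i f_i$ is a
lift on $\bigcup_i A_i$.
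\end{proposition}

\begin{proof}
The first statement follows from (\ref{closure}). For the second, independence
gives $A_i = B \cap \dom(f_i)$, so the sets $A_i$ are directed too. By finite
character, the partial embedding $\bigcup_i f_i$ has domain
$\cl(\bigcup_i A_i)$ and image $\cl(\bigcup_i g(A_i))$.
\end{proof}

Next comes the usual back-and-forth argument, as in
\citet[Theorem~2.1]{kirby}.

\begin{proposition}
\label{countable}
There is a lift on $\emptyset$. If $A \subseteq B$ is countable and
$x \in B \setminus A$, then every lift $f$ on $A$ extends to a lift on $Ax$.
\end{proposition}

\begin{proof}
Put $u_0 = \emptyset$ for the first statement and
$u_0 = f \cup \{\langle x, g(x) \rangle\}$ for the second. This is a partial
embedding, by (Q) or (H1) respectively. We must extend it to an isomorphism
between the countable sets $D = \cl(\dom(u_0))$ and $D' = \cl(\img(u_0))$.

Let $u : D \parto D'$ be a partial embedding that extends $u_0$ by finitely many
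pairs. By (H2) we can add any $a \in D$ to its domain, and by (P3) the image of
$a$ lies in $D'$. Applying this to $u^{-1}$, we can likewise add any $a' \in D'$
to its image. Starting from $u_0$, alternate these steps along enumerations of
$D$ and $D'$, and take the union.
\end{proof}

\section{The Categoricity Theorem}
\label{categoricity}

For an infinite cardinal $\kappa$, let $E(\kappa)$ be the following extension
property.
\begin{quote}
For every matching $g : B \to B'$ with $|B| \le \kappa$, every lift of $g$ on a
subset of $B$ extends to a lift of $g$ on $B$.
\end{quote}
We first show that extension implies amalgamation.

\begin{proposition}
\label{amalgamation}
Let $g$ be a matching with domain $Axy$, where $A$ is infinite and $x, y$ are
distinct elements outside $A$. Assume $E(|A|)$. If a lift $h$ on $Ax$ and a lift
$f$ on $Ay$ agree on $\cl(A)$, then some lift on $Axy$ extends both.
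\end{proposition}

\begin{proof}
Choose pairwise disjoint infinite sets $S_n \subseteq A$ for $n < \omega$, and
put $A_n = A \setminus S_n$. Let $t_n : Axy \to Ay$ be a bijection that fixes
$A_ny$ pointwise and maps $S_nx$ onto $S_n$. Then $t_n$ is a matching, and the
identity map of $\cl(A_ny)$ is a lift of $t_n$ on $A_ny$. By $E(|A|)$ there is an
isomorphism
$$\theta_n : \cl(Axy) \to \cl(Ay)$$
that extends $t_n$ and fixes $\cl(A_ny)$ pointwise. We have $t_n(Ax) = A$, and
$t_{n+1}(A_nxy) = A_ny$ because $S_{n+1} \subseteq A_n$. So (\ref{closure}) gives
\begin{equation}
\label{shift}
\theta_n(\cl(Ax)) = \cl(A), \qquad \theta_{n+1}(\cl(A_nxy)) = \cl(A_ny).
\end{equation}

We define lifts $e_n$ of $g$ on $Axy$ by recursion. By $E(|A|)$ we may choose
$e_0$ extending $h$. Given $e_n$, both $e_n$ and $f$ map $\cl(Ay)$ onto
$\cl(g(Ay))$ and agree with $g$ on $Ay$. Thus $\alpha_n = e_n^{-1} f$ is an
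automorphism of $\cl(Ay)$ fixing $Ay$ pointwise. Its conjugate
$\theta_n^{-1} \alpha_n \theta_n$ is an automorphism of $\cl(Axy)$ fixing $Axy$
pointwise. Therefore
$$e_{n+1} = e_n \theta_n^{-1} \alpha_n \theta_n$$
is again a lift of $g$ on $Axy$. Since $\alpha_n$ fixes every point at which
$e_n$ and $f$ agree, for $a \in \cl(Axy)$ we have
\begin{equation}
\label{unchanged}
e_n(\theta_n(a)) = f(\theta_n(a)) \quad \Longrightarrow \quad
e_{n+1}(a) = e_n(a).
\end{equation}

\begin{claim}
For every $n < \omega$,
\begin{itemize}
\item[(i)] $e_n$ agrees with $h$ on $\cl(Ax)$;
\item[(ii)] $e_{n+1}$ agrees with $f$ on $\cl(A_ny)$;
\item[(iii)] $e_{n+2}$ agrees with $e_{n+1}$ on $\cl(A_nxy)$.
\end{itemize}
\end{claim}

\begin{proof}
(i) This holds for $e_0$. Suppose it holds for $e_n$, and let $a \in \cl(Ax)$. By
(\ref{shift}) the point $\theta_n(a)$ lies in $\cl(A)$, where $e_n$, $h$ and $f$
all agree. By (\ref{unchanged}), $e_{n+1}(a) = e_n(a) = h(a)$.

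(ii) If $a \in \cl(A_ny)$, then $\alpha_n(a) \in \cl(A_ny)$ by (\ref{closure}).
So $\theta_n$ fixes both $a$ and $\alpha_n(a)$, and
$e_{n+1}(a) = e_n(\alpha_n(a)) = f(a)$.

(iii) Let $a \in \cl(A_nxy)$. By (\ref{shift}) the point $\theta_{n+1}(a)$ lies
in $\cl(A_ny)$, where $e_{n+1}$ and $f$ agree by (ii). Now apply
(\ref{unchanged}) with $n+1$ in place of $n$.
\end{proof}

A finite set $X \subseteq Axy$ meets only finitely many $S_n$, so
$X \subseteq A_nxy$ for all large $n$. By (iii) the restrictions
$e_n|_{\cl(X)}$ are eventually equal to a single lift $e_X$ on $X$. If
$X \subseteq Y$ then $e_X \subseteq e_Y$, so $e = \bigcup_X e_X$ is a lift on
$Axy$ by Proposition~\ref{unions}. It extends $h$ by (i). It extends $f$ by
(ii), because each element of $\cl(Ay)$ lies in $\cl(A_ny)$ for all large $n$.
\end{proof}

\begin{theorem}
\label{main}
If $B$ and $B'$ are bases of structures $H$ and $H'$ in $\mathcal C$, then every
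bijection $B \to B'$ extends to an isomorphism $H \to H'$.
\end{theorem}

\begin{proof}
Such a bijection is a matching, and what we need is a lift on $B$. There is a
lift on $\emptyset$ by Proposition~\ref{countable}. So it suffices to prove
$E(\kappa)$ for every infinite $\kappa$, which we do by induction on $\kappa$.

Let $g : B \to B'$ now be any matching with $|B| \le \kappa$. By
Proposition~\ref{unions} and Zorn's lemma, a given lift of $g$ extends to a
maximal one, say $f$ on $A \subseteq B$. Suppose that there is
$x \in B \setminus A$. We contradict maximality by extending $f$ to a lift on
$Ax$.

For countable $A$ this is Proposition~\ref{countable}. Otherwise let
$\lambda = |A|$, enumerate $A$ without repetition as
$\langle a_\xi : \xi < \lambda \rangle$, and put
$I_\xi = \{a_\eta : \eta < \xi\}$. For $\omega \le \xi \le \lambda$ we construct
an increasing chain of lifts $h_\xi$ on $I_\xi x$ such that $h_\xi$ agrees with
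$f$ on $\cl(I_\xi)$.
\begin{itemize}
\item Proposition~\ref{countable}, applied to $f|_{\cl(I_\omega)}$, gives
$h_\omega$.
\item At a limit ordinal above $\omega$ take the union, using
Proposition~\ref{unions}.
\item Suppose $h_\xi$ is given, where $\omega \le \xi < \lambda$. Then $I_\xi$ is
infinite and $|I_\xi| < \kappa$, so $E(|I_\xi|)$ holds by induction. By
Proposition~\ref{amalgamation} with $y = a_\xi$, some lift $h_{\xi+1}$ on
$I_{\xi+1}x$ extends both $h_\xi$ and $f|_{\cl(I_{\xi+1})}$.
\end{itemize}
The last map $h_\lambda$ is a lift on $Ax$ extending $f$. This contradiction
shows that $A = B$, and $E(\kappa)$ follows.
\end{proof}

\begin{corollary}
Up to isomorphism, $\mathcal C$ has at most one structure of each uncountable
cardinality.
\end{corollary}

\begin{proof}
If $B$ is a basis of an uncountable $H$, then
$|B| \le |H| \le |B| + \aleph_0$, so $|B| = |H|$. Now apply Theorem~\ref{main}.
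\end{proof}

\section{Concluding Remarks}

The homogeneity axioms and the countability of closures enter the proof of
Theorem~\ref{main} only through Proposition~\ref{countable}, a step common to
all the proofs. Everything after it uses just finite character and composition
of isomorphisms. Proposition~\ref{amalgamation} takes the place of the
splitting, isolation and excellence arguments of \cite{bhhkk}, and of the
$\sigma$-types, $\sigma$-saturation and $\sigma$-embeddings of
\cite{haykazyan}. It also removes the gluing over $n$-dimensional cubes, which
both of those routes still require. In the induction of \cite{shelah}, each
descent in cardinality raises the dimension of the cube by one. Here the
dimension drops back from two to one within each cardinal, so it never exceeds
two.

The proof also gives the relative form of the theorem, known from
\citet[Theorem~3.3]{kirby} together with \cite{bhhkk}. Let $f : G \to G'$ be an
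isomorphism between closed subsets of $H$ and $H'$ of any size. Let $g$ be a
bijection from a basis of $H$ over $G$ to a basis of $H'$ over $G'$. If $A$ is a
basis of $G$, then $f|_A \cup g$ is a matching between bases of $H$ and $H'$, and
$f$ is a lift of it on $A$. Since $E(\kappa)$ holds for all infinite $\kappa$,
the map $f \cup g$ extends to an isomorphism $H \to H'$.

\begin{thebibliography}{7}

\bibitem[Baldwin(2009)]{baldwin}
John~T. Baldwin.
\newblock {\em Categoricity}.
\newblock University Lecture Series 50. American Mathematical Society, 2009.

\bibitem[Bays et~al.(2014)]{bhhkk}
Martin Bays, Bradd Hart, Tapani Hyttinen, Meeri Kes\"al\"a, and Jonathan Kirby.
\newblock Quasiminimal structures and excellence.
\newblock {\em Bulletin of the London Mathematical Society}, 46:155--163, 2014.
\newblock arXiv:1210.2008.

\bibitem[Haykazyan(2016)]{haykazyan}
Levon Haykazyan.
\newblock Categoricity in quasiminimal pregeometry classes.
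\newblock {\em Journal of Symbolic Logic}, 81(1):56--64, 2016.
\newblock arXiv:1308.1892.

\bibitem[Kirby(2010)]{kirby}
Jonathan Kirby.
\newblock On quasiminimal excellent classes.
\newblock {\em Journal of Symbolic Logic}, 75(2):551--564, 2010.
\newblock arXiv:0707.4496.

\bibitem[Shelah(1983)]{shelah}
Saharon Shelah.
\newblock Classification theory for non-elementary classes I: the number of
uncountable models of $\psi \in L_{\omega_1,\omega}$. Part B.
\newblock {\em Israel Journal of Mathematics}, 46:241--273, 1983.

\bibitem[Zilber(2005a)]{zilber}
Boris Zilber.
\newblock A categoricity theorem for quasi-minimal excellent classes.
\newblock In {\em Logic and its Applications}, Contemporary Mathematics 380,
pages 297--306. American Mathematical Society, 2005.

\bibitem[Zilber(2005b)]{zilberps}
Boris Zilber.
\newblock Pseudo-exponentiation on algebraically closed fields of characteristic
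zero.
\newblock {\em Annals of Pure and Applied Logic}, 132:67--95, 2005.

\end{thebibliography}

\end{document}
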